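# Choice and completeness for monadic second-order logic on infinite trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the Peano axioms (successor axioms, induction and comprehension) prove all true monadic second-order sentences about the infinite binary tree. Das and Riba left this question open. We show that the answer is negative, and remains so after adding choice along antichains. We then show that adding a scheme of dependent choice gives a complete system. This result holds for trees of any branching type: a complete axiomatization of the structures carried by the children of a node extends to a complete axiomatization of the trees built from them. The completeness proof uses a uniform construction, in the sense of Enqvist, Seifan and Venema, to read second-order one-step formulas as coalgebraic modalities.

## 1. Introduction

### 1.1. Axioms for monadic theories

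This paper concerns the principles that are needed to *prove* the true sentences of monadic second-order logic (MSO) over trees.

For the natural numbers with successor the answer is classical. Siefkes [14] showed that the successor axioms, induction and comprehension suffice. Complete systems are also known for the countable ordinals [1], for the weak monadic theory of the binary tree [15], and for finite trees [9].

The full monadic theory of the binary tree, S2S, is decidable by Rabin's theorem [12]. Its obvious candidate axiomatization, which we call $\mathsf{PT}$, is the two-successor version of Siefkes' system. Das and Riba announced in [3] that this system is complete. In [4] they report a flaw in their proof of positional determinacy, and obtain completeness by adding the positional determinacy of parity games as an axiom scheme. They leave open whether the scheme can be dropped, and we know of no later answer.

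**Question 1.1.** Does $\mathsf{PT}$ prove every sentence of S2S? If not, which principle of set existence is missing?

### 1.2. Choice principles on trees

Write $x<y$ if $y$ is a proper descendant of $x$, and put ${\uparrow}x=\{y\mid x<y\}$. A set $Z$ of nodes cuts a tree into *blocks*
$$B_Z(x):=\{y>x\mid \text{there is no } z\in Z \text{ with } x<z<y\}.$$
The blocks of distinct members of $Z$ are disjoint. Hence the following sentence is true in every tree:
$$\forall Z\,\forall U\,\exists X\,\forall x\in Z\ \big(U\cap B_Z(x)\neq\emptyset\ \to\ X\cap U\cap B_Z(x)\text{ is a singleton}\big).\tag{Sel}$$

We also consider two schemes, stated formally in Section 2. *Antichain choice* ($\mathsf{AC}$) allows one to combine sets chosen above the nodes of an antichain. *Dependent choice* ($\mathsf{DC}$) says that if every node carries a labelled block with a certain property, then the tree can be tiled by such blocks.

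**Theorem 1.2 (Incompleteness).** *Over the binary tree, $\mathsf{PT}$ does not prove all instances of $\mathsf{AC}$, and $\mathsf{PT}+\mathsf{AC}$ does not prove $\mathrm{Sel}$. Both facts are witnessed by models whose nodes form the standard tree.*

In particular, the determinacy scheme of [4] is not redundant.

The proof starts from the theorem of Gurevich and Shelah [10] that no choice function on the binary tree is MSO-definable. Following Carayol, Löding, Niwiński and Walukiewicz [2], we arrange increasingly hard instances of the choice problem along a branch. Undefinability does not by itself give unprovability, since removing sets from a model changes the meaning of the quantifiers in the comprehension scheme. Our contribution is to find families of sets in which full comprehension survives.

### 1.3. Completeness from the one-step level

Our second result is not tied to binary branching. Given a set $\mathcal C$ of structures, a *$\mathcal C$-tree* is a tree in which the children of each node form a member of $\mathcal C$. The system $\mathsf{PT}(\mathcal C)$ consists of the tree axioms, induction and comprehension, together with the monadic theory of $\mathcal C$ asserted of the children of every node.

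**Theorem 1.3 (Completeness).** *An MSO-sentence is true in all $\mathcal C$-trees if and only if it is provable in $\mathsf{PT}(\mathcal C)+\mathsf{DC}$. In particular, $\mathsf{PT}+\mathsf{DC}$ axiomatizes S2S.*

The system of [4] covers trees of a fixed finite degree. Theorem 1.3 also covers infinite and varying degrees, and its axioms mention neither games nor automata.

The method comes from the coalgebraic analysis of the Janin–Walukiewicz theorem [11] by Enqvist, Seifan and Venema [5]. They observe that a second-order formula about a single transition becomes a modality once it is evaluated in a suitable *cover* of that transition. On trees assembled from such covers, MSO collapses to a coalgebraic $\mu$-calculus. They use this to compare expressive power. We show that the collapse is *provable*, and then apply the completeness theorem for coalgebraic $\mu$-calculi from [6]. In this way neither determinacy nor the complementation of automata has to be formalized. The only substantial argument inside the theory is the extraction of a run from a fixpoint formula, and this is where $\mathsf{DC}$ is used.

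## 2. Some technical background

### 2.1. Trees and their axioms

Fix a finite relational signature $\tau$ and a non-empty set $\mathcal C$ of $\tau$-structures. The empty structure is allowed.

**Definition 2.1.** A *$\mathcal C$-tree* is a tree with root $\varepsilon$, all of whose nodes have finite depth, in which the set $\mathrm{Ch}(u)$ of children of each node $u$ carries a $\tau$-structure isomorphic to a member of $\mathcal C$.

The language of MSO has variables for nodes and for sets, the constant $\varepsilon$, the child relation and the relations of $\tau$. Provability means provability in two-sorted first-order logic, with extensionality for sets. Accordingly, a *model* is a Henkin model, in which set variables range over a given family of subsets. In a $\mathcal C$-tree they range over all subsets.

**Definition 2.2.** The theory $\mathsf{PT}(\mathcal C)$ has the following axioms.

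- **(Tree)** The root has no parent, every other node has exactly one, and the relations of $\tau$ hold only of nodes with a common parent.
- **(Ind)** A set that contains $\varepsilon$ and is closed under children contains every node.
- **(Comp)** $\exists X\forall x\,(x\in X\leftrightarrow\varphi)$, for every $\varphi$ in which $X$ is not free.
- **(Loc)** $\forall x\,\psi^{\mathrm{Ch}(x)}$, for every MSO-sentence $\psi$ true in all members of $\mathcal C$. The superscript denotes relativization.

If $\mathcal C$ consists of one two-element structure, with predicates for "left" and "right", we write $\mathsf{PT}$. In this case (Loc) amounts to saying that the children of each node are one left child and one right child.

We define $x\le y$ to mean that $y$ belongs to every set that contains $x$ and is closed under children. Routine inductions in $\mathsf{PT}(\mathcal C)$ show that $\le$ is a partial order with least element $\varepsilon$, that the predecessors of a node are linearly ordered, and that $x<y$ iff $y$ has a parent $y'$ with $x\le y'$. Consequently $B_Z(x)$ contains the children of $x$ and the children of each of its members outside $Z$, and $B_Z(x)\cap Z$ is an antichain.

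**Definition 2.3.** For a formula $\varphi(x,Z,\vec X)$, let $\varphi^\flat(x,Z,\vec X)$ abbreviate $\varphi(x,Z\cap B_Z(x),\vec X\cap B_Z(x))$, where intersections are taken componentwise. The scheme $\mathsf{DC}$ is
$$\forall x\,\exists Z\vec X\,\varphi^\flat(x,Z,\vec X)\ \to\ \forall y\,\exists Z\vec X\,\big(y\in Z\wedge\forall x\in Z\ \varphi^\flat(x,Z,\vec X)\big).$$
The scheme $\mathsf{AC}$ states that, for every antichain $A$,
$$\forall x\in A\,\exists\vec X\,\varphi(x,\vec X\cap{\uparrow}x)\ \to\ \exists\vec X\,\forall x\in A\ \varphi(x,\vec X\cap{\uparrow}x).$$
Parameters are allowed in all schemes.

**Proposition 2.4.** *The scheme $\mathsf{DC}$ is true in every $\mathcal C$-tree, and it implies $\mathsf{AC}$ over $\mathsf{PT}(\mathcal C)$.*

*Proof.* In a $\mathcal C$-tree, choose witnesses $Z^x,\vec X^x$ for each node $x$, and put $B^x=B_{Z^x}(x)$. Let $Z$ be the least set that contains $y$ and includes $Z^x\cap B^x$ whenever it contains $x$. The sets $B^x$ for $x\in Z$ are pairwise disjoint, and they satisfy $B_Z(x)=B^x$ and $Z\cap B^x=Z^x\cap B^x$. So we may take $\vec X=\bigcup_{x\in Z}(\vec X^x\cap B^x)$.

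For the second statement, assume the premise of $\mathsf{AC}$. If $\varepsilon\in A$ then $A=\{\varepsilon\}$, and there is nothing to prove. Otherwise apply $\mathsf{DC}$, with $y=\varepsilon$, to
$$(x=\varepsilon\to Z=A)\ \wedge\ (x\in A\to Z=\emptyset\wedge\varphi(x,\vec X)).$$
The resulting $Z$ includes $A$. For $x\in A$ the block $B_Z(x)$ misses $Z$, so it equals ${\uparrow}x$, and $\varphi(x,\vec X\cap{\uparrow}x)$ holds. $\square$

We shall often use *one-sorted* formulas, which have only set variables. Their atoms are $X\subseteq Y$, $\varepsilon\in X$, and "$R(x_1,\dots,x_k)$ for some $x_1\in X_1,\dots,x_k\in X_k$", where $R$ is the child relation or belongs to $\tau$. The usual coding of nodes by singletons translates MSO into this language. It is correct in every model that contains the empty set and all singletons.

### 2.2. Coalgebraic $\mu$-calculi

Let $\mathsf T$ be a set functor, and let $\Lambda$ be a set of monotone predicate liftings for $\mathsf T$ that is closed under Boolean duals. We write $\mu\mathtt{ML}_\Lambda$ for the associated $\mu$-calculus, interpreted in $\mathsf T$-coalgebras as in [5].

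A *one-step formula* over a finite set $B$ is a Boolean combination of formulas $\lambda(\pi_1,\dots,\pi_n)$, where $\lambda\in\Lambda$ and the $\pi_j$ are propositional formulas over $B$. It is *positive* if it contains no negation. It is evaluated in *one-step models* $(X,\alpha,m)$, where $\alpha\in\mathsf TX$ and $m:X\to\mathcal PB$. A *cover* of $(X,\alpha)$ is a pair $(X',\alpha')$ together with a map $f:X'\to X$ such that $\mathsf Tf(\alpha')=\alpha$.

**Definition 2.5** ([6, 7]). A positive one-step formula is *disjunctive* if, whenever it holds in $(X,\alpha,m)$, it holds in some cover under a marking $m'$ with $m'(x)\subseteq m(f(x))$ and $|m'(x)|\le1$ for all $x$.

A *disjunctive basis* assigns to each finite set $B$ a set $\mathtt D(B)$ of disjunctive formulas, containing $\top$ and closed under finite disjunctions, such that:

1. every positive formula $\lambda(\vec\pi)$ over $B$ is equivalent to $\delta[C\mapsto\bigwedge C]$ for some $\delta\in\mathtt D(\mathcal PB)$;
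2. for $\delta\in\mathtt D(B)$ and $\delta'\in\mathtt D(B')$, the formula $\delta\wedge\delta'$ is equivalent to $\gamma[(b,b')\mapsto b\wedge b']$ for some $\gamma\in\mathtt D((B\times B')\cup B\cup B')$.

The next fact is the main theorem of [6], applied to the set of all valid one-step formulas. It generalizes Walukiewicz's completeness theorem [16].

**Fact 2.6** ([6]). *Suppose that $\Lambda$ has a disjunctive basis. Then every formula of $\mu\mathtt{ML}_\Lambda$ that is valid in all $\mathsf T$-coalgebras is derivable in the following system. The axioms are the tautologies, the valid one-step formulas, and $\theta[\mu z.\theta/z]\to\mu z.\theta$. The rules are modus ponens, uniform substitution, congruence for the modalities, and Park's rule: from $\theta[\chi/z]\to\chi$ infer $\mu z.\theta\to\chi$.*

## 3. Second-order modalities

### 3.1. The functor and its covers

Consider the exponential polynomial functor
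$$\mathsf TX:=\{(\mathfrak A,f)\mid \mathfrak A\in\mathcal C,\ f:|\mathfrak A|\to X\}.$$
Every pair $(X,(\mathfrak A,f))$ has a canonical cover, namely $(|\mathfrak A|,(\mathfrak A,\mathrm{id}))$ with the map $f$. This is the uniform construction that [5] gives for such functors.

A $\mathcal C$-tree becomes a $\mathsf T$-coalgebra when we choose an isomorphism $\mathfrak A\to\mathrm{Ch}(u)$ at each node $u$. Conversely, iterating the canonical cover unravels any pointed $\mathsf T$-coalgebra into a $\mathcal C$-tree, with a coalgebra morphism back to it. So a formula of a $\mu$-calculus for $\mathsf T$ is valid iff it holds at all nodes of all $\mathcal C$-trees, under all valuations.

Let $\psi(Y_1,\dots,Y_n)$ be an MSO-formula of signature $\tau$ that is monotone in each $Y_j$ over $\mathcal C$. Evaluating it in the canonical cover gives
$$(\lambda_\psi)_X(Z_1,\dots,Z_n):=\{(\mathfrak A,f)\in\mathsf TX\mid\mathfrak A\models\psi(f^{-1}Z_1,\dots,f^{-1}Z_n)\}.$$
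This is a monotone predicate lifting, and its naturality follows from $(g\circ f)^{-1}Z=f^{-1}(g^{-1}Z)$. From now on $\Lambda$ is the set of all these liftings. It is closed under duals and contains the usual $\Box$ and $\Diamond$. We write $\mathsf G\theta$ for $\nu z.\theta\wedge\Box z$.

For an arbitrary MSO-formula $\delta((X_b)_{b\in B})$ of signature $\tau$, let $\nabla\delta\in\Lambda$ be given by the following monotone property of $(Y_b)_{b\in B}$:

> the universe has a partition $(X_b)_{b\in B}$ that satisfies $\delta$, with $X_b\subseteq Y_b$ for all $b$.

Throughout, cells of a partition may be empty.

**Proposition 3.1.** *The signature $\Lambda$ has a disjunctive basis.*

*Proof.* Let $\mathtt D(B)$ consist of the finite disjunctions of $\top$ and of formulas $\nabla\delta((b)_{b\in B})$. If $\nabla\delta$ holds in a one-step model, pass to the canonical cover and mark each point with the index of its cell. This shows that $\nabla\delta$ is disjunctive, and hence so are all members of $\mathtt D(B)$.

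For condition (1), a positive one-step formula over $B$ is given by a monotone MSO-formula $\psi((Y_b)_b)$. Let $\delta((X_C)_{C\subseteq B})$ be the result of replacing each $Y_b$ in $\psi$ by $\bigcup_{C\ni b}X_C$. If $\psi$ holds, the partition of the points according to their marking witnesses $\nabla\delta[C\mapsto\bigwedge C]$. The converse follows from monotonicity.

For condition (2), note that $\nabla\delta\vee\nabla\delta'\equiv\nabla(\delta\vee\delta')$, and that extra indices can be added by declaring their cells empty. This settles the case where one conjunct is equivalent to $\top$, and leaves conjunctions $\nabla\delta\wedge\nabla\delta'$. For these take $\nabla\gamma$, where $\gamma((X_{b,b'})_{b,b'})$ says that $(\bigcup_{b'}X_{b,b'})_b$ satisfies $\delta$ and $(\bigcup_bX_{b,b'})_{b'}$ satisfies $\delta'$. The required equivalence follows by taking the common refinement of two partitions. $\square$

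### 3.2. A transfer principle

Let $\mathbb M$ be any model of $\mathsf{PT}(\mathcal C)$. We interpret $\mu\mathtt{ML}_\Lambda$ in $\mathbb M$ through the standard translation into MSO:

- letters denote sets of $\mathbb M$;
- $u\Vdash\lambda_\psi(\vec\theta)$ iff $\mathbb M$ satisfies $\psi^{\mathrm{Ch}(u)}$ of the sets $[\![\theta_j]\!]\cap\mathrm{Ch}(u)$;
- $u\Vdash\mu z.\theta$ iff $u$ belongs to every set $Y$ of $\mathbb M$ with $[\![\theta]\!]_{z:=Y}\subseteq Y$.

By (Comp), every truth set is a set of $\mathbb M$. By (Loc), the modalities are well defined and monotone. The Knaster–Tarski argument then shows, by induction on formulas, that $\mu z.\theta$ denotes a fixpoint which is the least prefixpoint among the sets of $\mathbb M$. The dual statement holds for $\nu z.\theta$.

In particular, $\mathsf G\theta$ holds throughout any set that is closed under children and included in $[\![\theta]\!]$. Together with (Ind), this gives
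$$\varepsilon\Vdash\mathsf G\theta\quad\text{iff}\quad\theta\text{ holds at every node of }\mathbb M.\tag{1}$$

**Proposition 3.2 (Transfer).** *A formula of $\mu\mathtt{ML}_\Lambda$ that is valid on $\mathcal C$-trees holds at every node of every model of $\mathsf{PT}(\mathcal C)$, under every valuation in that model.*

*Proof.* By Proposition 3.1 and Fact 2.6 the formula is derivable, so it suffices to check that the system is sound for $\mathbb M$. A valid one-step formula holds in $(|\mathfrak A|,(\mathfrak A,\mathrm{id}),m)$ for all $\mathfrak A\in\mathcal C$ and all $m$. The universal closure of its translation is therefore true in all members of $\mathcal C$, and (Loc) applies. The fixpoint axiom and Park's rule are sound by the description of $\mu z.\theta$ above. Substitution is sound because truth sets are sets of $\mathbb M$. The remaining cases are immediate. $\square$

### 3.3. Automata

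An *automaton* over a finite set $P$ of letters is a tuple $(Q,\delta,\Omega,q_I)$. Here $Q$ is finite, $q_I\in Q$, $\Omega:Q\to\omega$, and $\delta(q,c)$ is an MSO-formula of signature $\tau$ in variables $(X_r)_{r\in Q}$, for each $q\in Q$ and $c\subseteq P$.

Consider a $\mathcal C$-tree with a valuation of $P$, and let $c(u)$ be the set of letters true at $u$. A labelling $\rho$ of nodes by states is *correct at $u$* if $\mathrm{Ch}(u)$, partitioned according to $\rho$, satisfies $\delta(\rho(u),c(u))$. An *accepting run* is a labelling that is correct everywhere, has $\rho(\varepsilon)=q_I$, and satisfies the *parity condition*: on each infinite branch, the greatest priority that occurs infinitely often is even.

**Fact 3.3** ([5, Section 4]; see also [17]). *For every MSO-formula $\varphi$ whose free variables are set variables in $P$, there is an automaton that has an accepting run on precisely those $P$-labelled $\mathcal C$-trees that satisfy $\varphi$.*

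This is the translation into second-order automata of [5], followed by the simulation theorem of that paper. Those results apply because $\mathcal C$-trees are $\mathsf T$-tree models and our atoms are expressible with the liftings in $\Lambda$. Nodes that a run leaves unvisited receive an extra, trivially accepting state. We use Fact 3.3 only for actual $\mathcal C$-trees.

## 4. Completeness

### 4.1. Formulas for runs

Fix an automaton, with its states numbered $1,\dots,n$ so that $\Omega$ is non-decreasing. Let $\eta_i$ be $\mu$ if $\Omega(i)$ is odd, and $\nu$ otherwise. Take new letters $e_1,\dots,e_n$ and $x_1,\dots,x_n$, and let $\hat c$ be the conjunction of literals that describes $c\subseteq P$. For each state $q$ define
$$W^0_q:=\bigvee_{c\subseteq P}\hat c\wedge\nabla\delta(q,c)(e_1,\dots,e_n),\qquad R^0_q:=W^0_q[x_r\wedge e_r/e_r]_{r\le n},$$
and for $1\le i\le n$,
$$W^i_q:=W^{i-1}_q[\eta_ie_i.W^{i-1}_i/e_i],\qquad R^i_q:=R^{i-1}_q[\eta_ie_i.R^{i-1}_i/e_i].$$
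The formula $W^n_q$ will say that there is a run from state $q$, and $R^n_q$ that there is one which follows the sets $x_r$.

**Definition 4.1.** In a $\mathcal C$-tree, an *$i$-run from $(u,q)$* is a labelling $\rho$ of a subtree with root $u$ such that $\rho(u)=q$ and the following hold. Call a labelled node $v$ *inner* if $v=u$ or $\rho(v)\le i$.

- The labelled nodes other than $u$ are exactly the children of inner nodes.
- The labelling is correct at all inner nodes, and satisfies the parity condition.
- Every labelled node $v$ that is not inner satisfies $e_{\rho(v)}$.

The run is *guided* if every labelled node $v\neq u$ satisfies $x_{\rho(v)}$.

The next lemma is the usual fixpoint description of parity acceptance.

**Lemma 4.2.** *In a $\mathcal C$-tree, $u\Vdash W^i_q$ iff there is an $i$-run from $(u,q)$, and $u\Vdash R^i_q$ iff there is a guided one.*

*Proof.* We treat $W$, since the argument for $R$ is identical. The case $i=0$ is the definition of $\nabla$.

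For $i>0$, let $G$ be the set of nodes $v$ that have an $i$-run from $(v,i)$. Cutting an $i$-run at the nodes labelled $i$ decomposes it into $(i-1)$-runs. By cutting and splicing at the first such nodes above $u$, an $i$-run from $(u,q)$ exists iff an $(i-1)$-run from $(u,q)$ exists when $e_i$ denotes $G$. So $G$ is a fixpoint of $Y\mapsto[\![W^{i-1}_i]\!]_{e_i:=Y}$, and it remains to identify it.

If $\Omega(i)$ is odd, the pieces of an $i$-run form a well-founded tree. By induction on this tree, $G$ is included in every prefixpoint. If $\Omega(i)$ is even, then from any node of a postfixpoint we can splice $(i-1)$-runs indefinitely. A branch of the result either stays in one piece from some point on, or meets state $i$ infinitely often. In both cases it satisfies the parity condition. So $G$ includes every postfixpoint. $\square$

For the rest of this subsection and the next, fix a model $\mathbb M$ of $\mathsf{PT}(\mathcal C)+\mathsf{DC}$ and a valuation of $P$. All sets are sets of $\mathbb M$. We write $R^i_q(\vec X,\vec E)$ to indicate the values of $x_1,\dots,x_n$ and of $e_{i+1},\dots,e_n$.

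**Lemma 4.3 (Locality).** *Suppose that $u\Vdash R^i_q(\vec X,\vec E)$, and that:*

1. *the set $B$ contains the children of $u$ and of all nodes in $B\cap(X_1\cup\dots\cup X_i)$;*
2. *$B\cap X_r\subseteq X'_r$ for all $r$;*
3. *$B\cap X_r\cap E_r\subseteq E'_r$ for all $r>i$.*

*Then $u\Vdash R^i_q(\vec X',\vec E')$.*

*Proof.* In a $\mathcal C$-tree this follows from Lemma 4.2. By (1), a guided $i$-run from $(u,q)$ lies in $B\cup\{u\}$. By (2) and (3), it is also a guided $i$-run for the primed sets. Thus the formula
$$\Box b\wedge\mathsf G\gamma\wedge R^i_q(\vec x,\vec e)\ \to\ R^i_q(\vec x',\vec e')$$
is valid, where $\gamma$ is
$$\bigwedge_{r\le i}(b\wedge x_r\to\Box b)\ \wedge\ \bigwedge_{r}(b\wedge x_r\to x'_r)\ \wedge\ \bigwedge_{r>i}(b\wedge x_r\wedge e_r\to e'_r).$$
By Proposition 3.2 this formula holds in $\mathbb M$. Our hypotheses make $\gamma$ true everywhere and $\Box b$ true at $u$. $\square$

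### 4.2. Extracting a run

Call a tuple $\vec X$ *disjoint* if its members are pairwise disjoint.

**Proposition 4.4.** *Let $0\le i\le n$. For all values $\vec E$, states $q$ and nodes $u$ of $\mathbb M$, if $u\Vdash W^i_q(\vec E)$, then $u\Vdash R^i_q(\vec X,\vec E)$ for some disjoint $\vec X$.*

*Proof.* We use induction on $i$. For $i=0$, take the partition of $\mathrm{Ch}(u)$ that witnesses the modality $\nabla$.

Let $i>0$. We fix the values of $e_{i+1},\dots,e_n$ and omit them from the notation. Put
$$F(Y):=[\![W^{i-1}_i]\!]_{e_i:=Y},\qquad F_{\vec X}(Y):=[\![R^{i-1}_i(\vec X)]\!]_{e_i:=Y}.$$
Let $H$ and $H_{\vec X}$ be the $\eta_i$-fixpoints of these maps, so that $H_{\vec X}=[\![R^i_i(\vec X)]\!]$. By comprehension we may form
$$N:=\{v\mid v\in H_{\vec X}\text{ for some disjoint }\vec X\}.$$

**Claim 4.5.** *If $u\in[\![W^{i-1}_q]\!]_{e_i:=N}$, then $u\Vdash R^i_q(\vec X')$ for some disjoint $\vec X'$.*

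*Proof of Claim 4.5.* The induction hypothesis gives a disjoint $\vec X$ with $u\in[\![R^{i-1}_q(\vec X)]\!]_{e_i:=N}$. Put $B=B_{X_i}(u)$ and $A=B\cap X_i\cap N$. Then $A$ is an antichain.

Each $v\in A$ belongs to $H_{\vec Y}$ for some disjoint $\vec Y$. By Lemma 4.3, applied with the set ${\uparrow}v$, it also belongs to $H_{\vec Y\cap{\uparrow}v}$. So $\mathsf{AC}$ gives a single $\vec Y$ such that, for every $v\in A$, the tuple $\vec Y\cap{\uparrow}v$ is disjoint and $v\in H_{\vec Y\cap{\uparrow}v}$. Define
$$\vec X':=(\vec X\cap B)\cup\bigcup_{v\in A}(\vec Y\cap{\uparrow}v).$$
The set $B$ and the cones ${\uparrow}v$ for $v\in A$ are pairwise disjoint, so $\vec X'$ is disjoint. Since the letters $x_r$ occur only positively, $A\subseteq H_{\vec X'}$.

Now apply Lemma 4.3 at level $i-1$ with the set $B$, replacing $\vec X$ by $\vec X'$ and $N$ by $H_{\vec X'}$. Condition (1) holds because $X_1,\dots,X_{i-1}$ are disjoint from $X_i$. Condition (2) is clear, and condition (3) is the inclusion $A\subseteq H_{\vec X'}$. We obtain $u\in[\![R^{i-1}_q(\vec X')]\!]_{e_i:=H_{\vec X'}}$, that is, $u\Vdash R^i_q(\vec X')$. $\triangleleft$

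**Claim 4.6.** $H\subseteq N$.

*Proof of Claim 4.6.* Claim 4.5 with $q=i$ shows that $F(N)\subseteq N$. This settles the case $\eta_i=\mu$.

Suppose that $\eta_i=\nu$, and let $u\in H$. Let $\varphi(v,Z,\vec X)$ be the formula
$$v\in H\ \to\ \big(\vec X\text{ is disjoint}\ \wedge\ Z=X_i\cap H\ \wedge\ v\in F_{\vec X}(H)\big).$$
We check the premise of $\mathsf{DC}$, which is trivial for $v\notin H$. If $v\in H=F(H)$, the induction hypothesis gives a disjoint $\vec X$ with $v\in F_{\vec X}(H)$. Put $Z=X_i\cap H$. Lemma 4.3, with the set $B_Z(v)$, gives $v\in F_{\vec X\cap B_Z(v)}(H)$. Hence $\varphi^\flat(v,Z,\vec X)$ holds.

By $\mathsf{DC}$ there are $Z\ni u$ and $\vec X$ such that $\varphi^\flat(v,Z,\vec X)$ holds for all $v\in Z$. Put $Z'=Z\cap H$, and let $\vec X'$ be the restriction of $\vec X$ to $\bigcup_{v\in Z'}B_Z(v)$. This tuple is disjoint, since it is disjoint on each of these blocks.

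Let $v\in Z'$ and $B=B_Z(v)$. We have $v\in F_{\vec X\cap B}(H)$. We also have $B\cap X_i\cap H=B\cap Z$, so this set is included in $Z'$. Lemma 4.3 now gives $v\in F_{\vec X'}(Z')$. Thus $Z'$ is a postfixpoint of $F_{\vec X'}$, and $u\in Z'\subseteq H_{\vec X'}\subseteq N$. $\triangleleft$

Finally, $u\Vdash W^i_q$ means that $u\in[\![W^{i-1}_q]\!]_{e_i:=H}$. By Claim 4.6 and monotonicity we may replace $H$ by $N$, and then Claim 4.5 applies. $\square$

### 4.3. A provable collapse to the $\mu$-calculus

**Theorem 4.7.** *For every one-sorted MSO-formula $\varphi$ there is a formula $\varphi^*$ of $\mu\mathtt{ML}_\Lambda$ such that, in every model $\mathbb M$ of $\mathsf{PT}(\mathcal C)+\mathsf{DC}$ and under every valuation,*
$$\mathbb M\models\varphi\quad\text{iff}\quad\varepsilon\Vdash\varphi^*.$$

*Proof.* We use induction on $\varphi$, identifying set variables with letters. The atom $\varepsilon\in p$ is translated by $p$, and $p\subseteq p'$ by $\mathsf G(p\to p')$. The atom for the child relation is translated by $\neg\mathsf G\neg(p\wedge\Diamond p')$. The atom for $R\in\tau$ is translated by $\neg\mathsf G\neg\lambda_\psi(\vec p)$, where $\psi(\vec Y)$ says that $R$ holds of some $y_1\in Y_1,\dots,y_k\in Y_k$. These translations are correct by (1) and (Tree). The translation commutes with the Boolean connectives.

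Consider $\exists p.\varphi$, with free variables in $P$. Let $(Q,\delta,\Omega,q_I)$ be an automaton for $\varphi$ over $P\cup\{p\}$, as in Fact 3.3. Form an automaton over $P$ with states $Q\times\{0,1\}$ and priorities inherited from $Q$, in which the second component guesses the value of $p$. Its transition formula at $((q,0),c)$ is $\delta(q,c)$, and at $((q,1),c)$ it is $\delta(q,c\cup\{p\})$, in both cases with $X_r$ replaced by $X_{(r,0)}\cup X_{(r,1)}$. For $j\in\{0,1\}$, let $W_j$ and $R_j$ be the formulas $W^n_{(q_I,j)}$ and $R^n_{(q_I,j)}$ of this automaton. Put
$$(\exists p.\varphi)^*:=W_0\vee W_1.$$

Let $\beta$ say that at most one of the letters $x_{(q,j)}$ holds, and that $p\leftrightarrow\bigvee_qx_{(q,1)}$. Write $p^1=p$ and $p^0=\neg p$. We claim that the following formulas are valid:
$$\varphi^*\to W_0\vee W_1,\tag{2}$$
$$p^j\wedge\Box\mathsf G\beta\wedge R_j\to\varphi^*.\tag{3}$$
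It suffices to check them at the roots of $\mathcal C$-trees. There $\varphi^*$ is equivalent to $\varphi$, by the induction hypothesis and Proposition 2.4. For (2), pair an accepting run with the actual values of $p$, and use Lemma 4.2. For (3), Lemma 4.2 gives a guided run. The other two conjuncts ensure that its second components are the actual values of $p$. Its first components therefore form an accepting run of the automaton for $\varphi$.

By Proposition 3.2, both formulas hold in $\mathbb M$. If $\mathbb M\models\exists p.\varphi$, then the induction hypothesis and (2) give $\varepsilon\Vdash W_0\vee W_1$.

Conversely, suppose that $\varepsilon\Vdash W_j$. By Proposition 4.4 we have $\varepsilon\Vdash R_j(\vec X)$ for some disjoint $\vec X$. Let $p$ hold at $\varepsilon$ iff $j=1$, and at any other node iff that node lies in $\bigcup_qX_{(q,1)}$. The nodes other than $\varepsilon$ satisfy $\beta$ and form a set closed under children, so $\varepsilon\Vdash\Box\mathsf G\beta$. By (3) we get $\varepsilon\Vdash\varphi^*$, and so $\mathbb M\models\exists p.\varphi$. $\square$

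*Proof of Theorem 1.3.* Soundness follows from Proposition 2.4. Suppose that $\varphi$ is true in all $\mathcal C$-trees. We may assume that it is one-sorted. By Theorem 4.7, $\varphi^*$ holds at the root of every $\mathcal C$-tree. Every node is the root of such a tree, so $\varphi^*$ is valid. By Proposition 3.2 and Theorem 4.7, $\varphi$ holds in every model of $\mathsf{PT}(\mathcal C)+\mathsf{DC}$. It is therefore provable, by the completeness theorem for first-order logic. $\square$

### 4.4. Some applications

Theorem 1.3 also holds for a proper class $\mathcal C$, as one sees by passing to a subset with the same monadic theory. Moreover, (Loc) may be replaced by the relativization of any set of axioms that yields this theory in the presence of comprehension.

**Example 4.8.** For $\mathcal C=\{(\omega,\mathrm{succ})\}$ we obtain the tree with $\omega$ ordered successors. By Siefkes' theorem [14], its monadic theory is axiomatized by (Tree), (Ind), (Comp) and $\mathsf{DC}$, together with the successor and induction axioms for the children of each node.

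**Example 4.9.** Let $\tau$ be empty and let $\mathcal C$ be the class of all sets. By comprehension, the subsets of $\mathrm{Ch}(u)$ form an atomic Boolean algebra, and every such algebra is elementarily equivalent to a power set. Hence (Loc) is redundant. The monadic theory of all unordered trees is therefore axiomatized by (Tree), (Ind), (Comp) and $\mathsf{DC}$ alone.

## 5. Incompleteness

We now work over the standard binary tree $2^*=\{0,1\}^*$. Every family $\mathcal S\subseteq\mathcal P(2^*)$ that satisfies comprehension is a model of $\mathsf{PT}$, and in it the defined relation $\le$ is the prefix order.

We use one-sorted formulas with the atoms $X\subseteq Y$, $\varepsilon\in X$, and "$xd\in Y$ for some $x\in X$", where $d\in\{0,1\}$. A *$k$-type* specifies the truth values of all formulas of quantifier depth at most $k$ in a given tuple of variables. There are finitely many $k$-types, and each is expressed by a formula of depth at most $k$.

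A set $X$ is *$k$-definable from $Y$* if $X=\{w\mid\mathcal P(2^*)\models\varphi(\{w\},Y)\}$ for some $\varphi$ of depth at most $k$. It is *definable from $Y$* if this holds for some $k$. Note that definability always refers to the full power set.

### 5.1. Composition and hard sets

For a node $a$, put $a^{-1}X=\{w\mid aw\in X\}$ and $a^{-1}\mathcal S=\{a^{-1}X\mid X\in\mathcal S\}$. The *exits* of a non-empty prefix-closed set $D$ are the minimal nodes outside $D$.

**Definition 5.1.** A family $\mathcal S$ *splits over $D$* if it contains every set $X$ such that $a^{-1}X\in a^{-1}\mathcal S$ for all exits $a$ of $D$.

The following is the composition theorem of Feferman and Vaught [8] and Shelah [13]. We include the proof to show that splitting is all it requires.

**Lemma 5.2.** *For every formula $\varphi(\vec X)$ of depth at most $k$ there is an MSO-formula $\theta$ such that, whenever $\mathcal S$ splits over $D$ and $\vec X$ is in $\mathcal S$,*
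$$\mathcal S\models\varphi(\vec X)\quad\text{iff}\quad\mathcal P(2^*)\models\theta\big(D,\vec X\cap D,(A_s)_s\big).$$
*Here $A_s$ is the set of exits $a$ such that $a^{-1}\vec X$ has $k$-type $s$ in $a^{-1}\mathcal S$.*

*Proof.* We use induction on $\varphi$. An inclusion holds iff it holds in $D$ and in the subtree at each exit. The root belongs to $D$. An edge from $X$ to $Y$ lies in $D$, or lies in the subtree at an exit, or leads from $X\cap D$ to an exit $a$ with $\varepsilon\in a^{-1}Y$. This deals with the atoms, and the Boolean cases are clear.

Let $\varphi$ be $\exists Y.\varphi'$, and take $\theta'$ for $\varphi'$ at depth $k-1$. The formula $\theta$ guesses a set $Y\subseteq D$ and a $(k-1)$-type $s'$ for each exit. It checks that the given $k$-type of that exit implies $\exists Y.s'$, and that $\theta'$ holds of the guessed data. A witness for $\varphi$ provides such a guess. Conversely, given a successful guess, choose a witness in $a^{-1}\mathcal S$ at each exit $a$. Since $\mathcal S$ splits over $D$, these witnesses and the guessed subset of $D$ combine to a member of $\mathcal S$. $\square$

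**Corollary 5.3.** *Suppose that $\mathcal S$ contains all finite sets and splits over $D$. Fix an exit $a$ and a tuple $\vec X$ in $\mathcal S$. Then the $k$-type of $(\{aw\},\vec X)$ in $\mathcal S$ is determined by the $k$-type of $(\{w\},a^{-1}\vec X)$ in $a^{-1}\mathcal S$.*

*Proof.* All other data in Lemma 5.2 are independent of $w$. $\square$

**Fact 5.4** (Gurevich and Shelah [10]; see [2] for an elementary proof). *There is no MSO-formula $\chi(x,Y)$ that holds, for each non-empty $Y\subseteq2^*$, of exactly one $x\in Y$.*

We need hard instances of this problem inside the set $M:=\{00,01\}^*$.

**Lemma 5.5.** *For every $k$ there is a non-empty $L_k\subseteq M$ such that no singleton subset of $L_k$ is $k$-definable from $L_k$.*

*Proof.* Suppose that this fails for $k$. List the finitely many formulas of depth at most $k$, up to equivalence. Using the first one that defines a singleton subset of $Y$, we get a formula $\chi(x,Y)$ that chooses an element from every non-empty $Y\subseteq M$.

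Let $h:2^*\to M$ be the bijection $d_1\cdots d_m\mapsto0d_1\cdots0d_m$. The relation $\chi(h(x),h[Y])$ is MSO-definable. Indeed, a tree automaton for $\chi$ can be simulated on $(\{x\},Y)$ two steps at a time, because the subtrees at the nodes of $M1$ are unlabelled. This contradicts Fact 5.4. $\square$

Put $z_k=(00)^k01$. These nodes form an antichain in $M$. Define
$$V:=\bigcup_kz_kL_k\subseteq M,$$
and call $X$ a *selector* if $X\cap z_kL_k$ is a singleton for every $k$. Note that $\varepsilon\notin L_k$, since $\{\varepsilon\}$ is $0$-definable.

### 5.2. A model without antichain choice

**Definition 5.6.** The family $\mathcal S_1$ consists of all sets $X$ for which there is an $m$ such that, for all but finitely many $k$, the set $z_k^{-1}X$ is $m$-definable from $L_k$.

The finitely many exceptions are essential. They ensure that the quantifiers keep their usual meaning in each individual subtree $z_k2^*$.

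**Proposition 5.7.** *The family $\mathcal S_1$ satisfies comprehension, contains every set definable from $V$, and contains no selector.*

*Proof.* Clearly $\mathcal S_1$ contains all finite sets. Let $D_k$ be the set of proper prefixes of $z_k$. Its exits include $z_k$ and $(00)^{k+1}$. Whether a set belongs to $\mathcal S_1$ depends only on its restriction to the subtree at $(00)^{k+1}$. Hence $\mathcal S_1$ splits over $D_k$, and $z_k^{-1}\mathcal S_1=\mathcal P(2^*)$.

Let $C=\{w\mid\mathcal S_1\models\varphi(\{w\},\vec X)\}$, where $\varphi$ has depth $r$ and $\vec X$ is in $\mathcal S_1$. By Corollary 5.3, $z_k^{-1}C$ is a union of sets of the form
$$\{w\mid(\{w\},z_k^{-1}\vec X)\text{ has $r$-type $s$ in }\mathcal P(2^*)\}.$$
For almost all $k$, the members of $z_k^{-1}\vec X$ are $m$-definable from $L_k$, with $m$ fixed. Substituting their definitions gives a definition of $z_k^{-1}C$ from $L_k$, whose depth is bounded independently of $k$. So $C\in\mathcal S_1$.

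If $X$ is $m$-definable from $V$, then each $z_k^{-1}X$ is $m$-definable from $z_k^{-1}V=L_k$, by Corollary 5.3 for $\mathcal P(2^*)$. So $X\in\mathcal S_1$.

Finally, suppose that $X\in\mathcal S_1$ is a selector. For some $m$ and all large $k$, the singleton $z_k^{-1}X\cap L_k$ is $m$-definable from $L_k$. For $k\ge m$ this contradicts Lemma 5.5. $\square$

The antichain $\{z_k\mid k\in\omega\}$ and the set $V$ both belong to $\mathcal S_1$. Above each $z_k$ there is a singleton subset of $V$, so $\mathsf{AC}$ would provide a selector. Thus $\mathcal S_1$ is a model of $\mathsf{PT}$ in which $\mathsf{AC}$ fails.

### 5.3. A model with antichain choice

To preserve $\mathsf{AC}$, we place a copy of $V$ above every node. Put
$$K:=M\cup M0,\qquad A:=M1,\qquad N:=A^*,\qquad U:=NV.$$
The set $K$ is prefix-closed, and $A$ is its set of exits. Every node has a unique factorization $a_1\cdots a_jw$ with $a_1,\dots,a_j\in A$ and $w\in K$. It follows that every node has an extension in $N$, and that $x^{-1}N=N$ and $x^{-1}U=U$ for all $x\in N$. The sets $K$, $A$ and $N$ are regular, and hence definable without parameters.

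**Definition 5.8.** Let $\mathcal D$ be the family of sets definable from $U$. The family $\mathcal S_2$ consists of all sets $X$ such that every node has an extension $x\in N$ with $x^{-1}X\in\mathcal D$.

Both $\mathcal S_2$ and $\mathcal P(2^*)$ contain all finite sets. Each of them contains a set $X$ iff it contains $a^{-1}X$ for all $a\in A$. So each splits over $K$ and is equal to its own image under $a^{-1}$, for $a\in A$. Iterating Corollary 5.3, we obtain the following for both families.

> $(\dagger)$ For fixed $x\in N$ and $\vec X$, the $k$-type of $(\{xw\},\vec X)$ is determined by the $k$-type of $(\{w\},x^{-1}\vec X)$.

**Lemma 5.9.** *If $X\in\mathcal D$, then $\{x^{-1}X\mid x\in N\}$ is a finite subset of $\mathcal D$.*

*Proof.* Suppose that $X$ is $k$-definable from $U$. By $(\dagger)$ for $\mathcal P(2^*)$, each $x^{-1}X$ is $k$-definable from $x^{-1}U=U$. There are only finitely many such sets. $\square$

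In particular $\mathcal D\subseteq\mathcal S_2$. Moreover, for any tuple $\vec X$ in $\mathcal S_2$, every node has an extension $x\in N$ with all members of $x^{-1}\vec X$ in $\mathcal D$. To find it, treat the members one after another and use Lemma 5.9.

The main step is that quantification over $\mathcal S_2$ does not lead out of $\mathcal D$.

**Lemma 5.10.** *If $\vec X$ is in $\mathcal D$ and $s$ is a $k$-type, then the set*
$$C_s:=\{w\mid(\{w\},\vec X)\text{ has type $s$ in }\mathcal S_2\}$$
*belongs to $\mathcal D$.*

*Proof.* For $y\in N$, let $t(y)$ be the $k$-type of $(\emptyset,y^{-1}\vec X)$ in $\mathcal S_2$. By Lemma 5.9, the tuple $y^{-1}\vec X$ takes finitely many values. Any two of these differ at some node. So the value of $y^{-1}\vec X$ is determined by finitely many tests "$yv\in X_j$", with fixed words $v$. It follows that the labelling $t$ is definable from $U$.

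For a node $w$ and $y\in N$, let $\ell_w(y)$ be the $k$-type of $(y^{-1}\{w\},y^{-1}\vec X)$ in $\mathcal S_2$. This labelling has two properties.

1. If $y\not\le w$, then $\ell_w(y)=t(y)$.
2. If $y\le w$, then $\ell_w(y)$ is determined by the restrictions of $\{w\}$ and $\vec X$ to $yK$ and by the labels $\ell_w(ya)$ for $a\in A$.

By Lemma 5.2 with $D=K$, the dependence in (2) is expressed by fixed MSO-formulas, relativized to the subtree at $y$ and evaluated in the *full* power set.

These two conditions determine $\ell_w$ uniquely. This follows by induction on the finitely many prefixes of $w$ in $N$, starting from the longest. Hence $w\in C_s$ iff some labelling of $N$ by $k$-types satisfies both conditions and assigns $s$ to $\varepsilon$. This is an MSO-definition of $C_s$ from $U$. $\square$

**Proposition 5.11.** *The family $\mathcal S_2$ is a model of $\mathsf{PT}+\mathsf{AC}$ in which $\mathrm{Sel}$ is false.*

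*Proof.* We check the three assertions in turn.

*Comprehension.* Let $C=\{w\mid\mathcal S_2\models\varphi(\{w\},\vec X)\}$, with $\vec X$ in $\mathcal S_2$. Given a node, extend it to some $x\in N$ with $x^{-1}\vec X$ in $\mathcal D$. By $(\dagger)$, the set $x^{-1}C$ is a finite union of the sets $C_s$ that Lemma 5.10 associates with $x^{-1}\vec X$. Thus $x^{-1}C\in\mathcal D$, and so $C\in\mathcal S_2$.

*Antichain choice.* Let $I$ be an antichain, and let $X^v\in\mathcal S_2$ for $v\in I$. It suffices to show that $X=\bigcup_{v\in I}(X^v\cap{\uparrow}v)$ belongs to $\mathcal S_2$. Consider a node $u$. If $u$ is comparable with some $v\in I$, choose $x\in N$ strictly above both with $x^{-1}X^v\in\mathcal D$. Then $x^{-1}X=x^{-1}X^v$. Otherwise $x^{-1}X=\emptyset$ for every $x\in N$ above $u$.

*Failure of $\mathrm{Sel}$.* The sets $U$ and $Z:=N\cup N\{z_k\mid k\in\omega\}$ belong to $\mathcal D\subseteq\mathcal S_2$. For $x\in N$ and $k\in\omega$ we have
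$$B_Z(xz_k)=xz_k\big((K\setminus\{\varepsilon\})\cup A\big),\qquad U\cap B_Z(xz_k)=xz_kL_k\ne\emptyset.$$
Suppose that $X\in\mathcal S_2$ witnesses $\mathrm{Sel}$ for $Z$ and $U$. Choose $x\in N$ with $x^{-1}X\in\mathcal D$. Then $Y:=x^{-1}X\cap K$ is a selector.

Apply Lemma 5.2, for $\mathcal P(2^*)$ and $D=K$, to a formula that defines $x^{-1}X$ from $U$. For $w\in K$, the pair $(\{w\},U)$ restricts to $(\{w\},V)$ on $K$, and to $(\emptyset,U)$ at every exit. So all exits have one fixed type, independent of $w$. It follows that $Y$ is definable from $V$. This contradicts Proposition 5.7. $\square$

*Proof of Theorem 1.2.* The required models are $\mathcal S_1$ and $\mathcal S_2$. $\square$

**Remark 5.12.** Both models contain every finite set and every branch, and their nodes are standard. So the incompleteness cannot be repaired by induction over finite trees, or by an infinitary rule that infers $\forall x\,\varphi$ from its instances at all nodes.

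## 6. Future work

We end with four questions.

1. Do finitely many instances of $\mathsf{DC}$ suffice over $\mathsf{PT}$? Proposition 4.4 uses instances whose complexity grows with the automaton. We do not know whether $\mathsf{PT}+\mathrm{Sel}$ is already complete.
2. Is the set of theorems of $\mathsf{PT}$ decidable? By Proposition 3.2 it contains the translations of all valid $\mu$-calculus formulas, and by Theorem 1.2 it is a proper subset of S2S.
3. Does Theorem 1.3 extend to the Muchnik iteration of a structure [17]? There the clone predicate links the position of a node among its siblings to the structure on its children.
4. The uniform constructions of [5] also cover functors that are not polynomial, such as the supported companion of the monotone neighborhood functor. Can the monadic theories of the resulting tree models be axiomatized in the same way?
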